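\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rGD}{\rho^{\mathrm{GD}}}
\newcommand{\KL}[2]{D_{\mathrm{KL}}(#1\,\Vert\,#2)}

\title{A Gr\"onwall proof of optimal mixing for anti-ferromagnetic two-spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Feng, Yin and Zhang proved that the Glauber dynamics of an $n$-vertex anti-ferromagnetic two-spin system has modified log-Sobolev constant at least $\e^{-O(1/\delta)}/n$ when tree uniqueness holds with gap $\delta$, provided that the edge activities are at most $1$ or the graph is regular. The degree may be unbounded, and $O(n\log n)$ mixing follows.
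We give a short proof of this theorem from first principles. It follows one convex functional along a thinning process. The functional bounds the entropy production at all times, is bounded by the Dirichlet form at the final time, and satisfies a linear differential inequality whose coefficient is controlled by the total influence. The proof needs neither entropic independence nor a separate inequality for small external fields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices. We identify a configuration in $\{-1,+1\}^V$ with the set $S\subseteq V$ of its $+1$ vertices, and write $e(S)$ for the number of edges inside $S$. The \emph{two-spin system} with edge activities $\beta,\gamma$ and external field $\lambda$ has the Gibbs distribution
\[
\mu(S)\propto \beta^{e(S)}\gamma^{e(V\setminus S)}\lambda^{|S|}\qquad(0^0=1).
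\]
We consider \emph{anti-ferromagnetic} parameters, normalized so that $0\le\beta\le\gamma$, $\gamma>0$, $\beta\gamma<1$ and $\lambda>0$. Examples are the hardcore model ($\beta=0$, $\gamma=1$) and the anti-ferromagnetic Ising model ($\beta=\gamma<1$).

One step of the \emph{Glauber dynamics} resamples a uniformly random vertex from its conditional law given all the others. Let $P$ be its transition matrix on the support $\Omega$ of $\mu$. Let $T_{\mathrm{mix}}(\varepsilon)$ be the number of steps needed to come within total variation distance $\varepsilon\in(0,1)$ of $\mu$ from the worst initial state. The \emph{modified log-Sobolev (MLS) constant} is
\[
\rGD(\mu)=\inf_f\frac{\cE_\mu(f,\log f)}{\Ent_\mu f},
\]
where $f$ ranges over non-constant positive functions on $\Omega$,
\[
\cE_\mu(f,\log f)=\E_\mu[f\,(I-P)\log f],\qquad \Ent_\mu f=\E_\mu[f\log f]-\E_\mu f\,\log\E_\mu f .
\]

\subsection{Results for two-spin systems}
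We work under the hypothesis of Chen, Feng, Yin and Zhang \cite{CFYZ22}.

\begin{condition}[uniqueness with gap $\delta$]\label{cond:unique}
The graph $G$ has maximum degree $\Delta=d+1\ge3$, and either $\gamma\le1$ or $G$ is $\Delta$-regular. The positive solution of $\hat x=\lambda\bigl(\frac{\beta\hat x+1}{\hat x+\gamma}\bigr)^d$ satisfies
\[
\frac{d(1-\beta\gamma)\hat x}{(\beta\hat x+1)(\hat x+\gamma)}\le1-\delta .
\]
\end{condition}

Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[main theorem: two-spin systems \cite{CFYZ22}]\label{thm:spin}
For each $\delta\in(0,1)$ there is $C(\delta)=\exp(O(1/\delta))$ such that Condition~\ref{cond:unique} implies
\[
\rGD(\mu)\ge\frac1{C(\delta)\,n}
\]
and
\[
T_{\mathrm{mix}}(\varepsilon)\le C(\delta)\,n\Bigl(2\log n+\log\log\alpha+\log\log(\lambda+\lambda^{-1})+\log\frac1{2\varepsilon^2}\Bigr).
\]
Here $\alpha=\gamma+\gamma^{-1}+2$ if $\beta=0$, and $\alpha=\beta^{-1}+2$ if $\beta>0$.
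\end{theorem}

The MLS bound is proved in Sections~\ref{sec:outline}--\ref{sec:app} without quoting any earlier result. The mixing time is deduced in Appendix~\ref{app:mix}.

\subsection{Results for general distributions}\label{sec:general}
Let $\mu$ be a distribution on subsets of an $n$-element set $V$ whose support $\Omega$ is closed under taking subsets. Write $S+i$ for $S\cup\{i\}$, and let $V_S=\{i\notin S: S+i\in\Omega\}$. For $t\in[0,1]$, $S\in\Omega$ and $i\in V_S$, define
\begin{equation}\label{eq:rates}
Z_t(S)=\sum_{T\supseteq S}\mu(T)(1-t)^{|T\setminus S|},\qquad
r_i(t,S)=\frac{Z_t(S+i)}{Z_t(S)},\qquad
a_i(S)=\frac{\mu(S+i)}{\mu(S)} .
\end{equation}
For $i\notin V_S$ set $r_i(t,S)=a_i(S)=0$. Note that $r_i(1,S)=a_i(S)$. For $t<1$ and $i\notin S$, the number $(1-t)\,r_i(t,S)$ is the marginal probability of $i$ after all fields are multiplied by $1-t$ and the elements of $S$ are pinned to be present.

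\begin{condition}\label{cond:general}
There are $c\in(0,1]$ and $K>0$ such that, for all $t\in[0,1]$, $S\in\Omega$ and $j\in V_S$:
\begin{enumerate}
\item (repulsion) $a_i(S+j)\le a_i(S)$ for every $i\in V$;
\item (comparable marginals) $c\,a_j(S)\le r_j(t,S)\le a_j(S)$;
\item (total influence) $\sum_{i\in V}|r_i(t,S+j)-r_i(t,S)|\le K$.
\end{enumerate}
\end{condition}

\begin{theorem}[main theorem: general]\label{thm:general}
Under Condition~\ref{cond:general},
\[
\rGD(\mu)\ge\frac{c\,\e^{-2K/c}}{2(1+K)\,n}.
\]
\end{theorem}

Section~\ref{sec:app} shows that Condition~\ref{cond:unique} implies Condition~\ref{cond:general} with an absolute constant $c$ and with $K=O(1/\delta)$.

The general result of \cite{CFYZ22} is a boosting theorem, which compares the MLS constant of $\mu$ with MLS constants at smaller fields. We do not use it. For completeness, Appendix~\ref{app:boost} proves it too, with a smaller exponent.

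\subsection{Background and related work}
Correlation decay up to the uniqueness threshold was established by Weitz \cite{Wei06} for the hardcore model and by Li, Lu and Yin \cite{LLY13} for general anti-ferromagnetic systems. Spectral independence \cite{ALO20} turned it into polynomial mixing \cite{ALO20,CLV20}, then into optimal mixing for bounded degrees \cite{CLV21}, and into an optimal spectral gap for all degrees \cite{CFYZ21}.

The proof of Theorem~\ref{thm:spin} in \cite{CFYZ22} has three stages:
\begin{enumerate}
\item derive entropic independence \cite{AJKPV1,AJKPV2} from spectral independence and marginal stability, for a lifted distribution and for fields slightly above the given one;
\item use block factorization and the field dynamics \cite{CFYZ21} to reduce to small fields;
\item treat small fields by an entropic Ricci curvature bound \cite{EHMT17}.
\end{enumerate}
Chen and Eldan \cite{CE22} obtained the hardcore case independently. Their localization argument is the simplest earlier route that we know. It removes the lifting, but still needs an entropic stability estimate followed by a separate result for small fields. Here one differential inequality replaces all three stages.

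Two recent papers treat downward closed families by related methods. G\"obel et al.\ \cite{GJMPPS26} give a short Bochner proof of a Poincar\'e inequality, which does not yield $O(n\log n)$ mixing. Chen and Wang \cite{CW26} use thinning to prove an MLS inequality for ultra-log-concave measures. That class excludes the hardcore model already on the three-vertex path.

\medskip\noindent\textbf{Sources of the ideas.}
Our thinning process is the one behind the field dynamics \cite{CFYZ21} and the negative-fields localization \cite{CE22}. Lemma~\ref{lem:entropy} is a finite form of the entropy formula for Poisson measures \cite{Wu00,KL19}. The closest model for our argument is the proof of Wu's inequality by Aryan, L\'opez-Rivera and Shenfeld \cite{ALS24}, which follows Lehec's Gaussian proof \cite{Leh13}. There the reference measure is Poisson, the birth rate is a martingale, and Jensen's inequality suffices. Applying Gr\"onwall's inequality along such a flow is the strategy of the multiscale Bakry--\'Emery criterion \cite{BB21}.

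What we add is the functional \eqref{eq:J} and Lemma~\ref{lem:gronwall}, which handle an interacting reference measure. Section~\ref{sec:app} is a condensed version of known arguments: the recursion of \cite{Wei06}, the contraction of \cite{LLY13} and the influence bound of \cite{CLV20}. The exchange of spins used there is from \cite{CFYZ21}.

\section{Outline of Proofs}\label{sec:outline}

Let $\mu$ have downward closed support $\Omega$. Fix $f>0$ on $\Omega$ with $\E_\mu f=1$, and put $\nu=f\mu$. Define $W_t$ and $s_i$ from $\nu$ exactly as $Z_t$ and $r_i$ are defined from $\mu$ in \eqref{eq:rates}. Both $Z_t(S)$ and $W_t(S)$ are polynomials in $t$ that are positive on $[0,1]$, for every $S\in\Omega$. We omit the arguments $(t,S)$ when they are clear.

\subsection{Entropy and birth rates}
Draw a set from $\nu$ and keep each of its elements independently with probability $t$. The resulting set has law
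\[
\nu_t(S)=t^{|S|}W_t(S),
\]
and we write $\E_t$ for expectation over $S\sim\nu_t$. As $t$ goes from $0$ to $1$, this law moves from the point mass at $\varnothing$ to $\nu$, with element $i$ being added at rate $s_i$. The corresponding rate for $\mu$ is $r_i$. Entropy measures the accumulated difference between the two rates.

\begin{lemma}\label{lem:entropy}
With $\psi(s,r)=s\log(s/r)-s+r$,
\[
\Ent_\mu f=\int_0^1\E_t\Bigl[\sum_{i\in V_S}\psi(s_i,r_i)\Bigr]\,dt .
\]
\end{lemma}

\subsection{A differential inequality}
We do not differentiate $\psi(s_i,r_i)$, since that produces terms quadratic in $s_i/r_i$, while $\psi$ grows only like $x\log x$. Instead we use a comparable convex function of the \emph{difference} $s_i-r_i$, which obeys a linear equation. Set
\begin{equation}\label{eq:J}
\Phi(x)=|x|\log(1+|x|),\qquad
J(t)=\E_t\Bigl[\sum_{i\in V_S}a_i\,\Phi\Bigl(\frac{s_i-r_i}{a_i}\Bigr)\Bigr].
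\end{equation}

\begin{lemma}\label{lem:scalar}
The function $\Phi$ is convex and continuously differentiable. Moreover:
\begin{enumerate}
\item $|\Phi'(x)\,y|\le\Phi(x)+\Phi(y)$ for all real $x,y$;
\item $\psi(s,r)\le\frac2c\,a\,\Phi\bigl(\frac{s-r}a\bigr)$ whenever $s,a>0$, $c\in(0,1]$ and $r\ge ca$;
\item $\Phi(u-1)\le(u-1)\log u$ for all $u>0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:gronwall}
Under Condition~\ref{cond:general}, $J'(t)\ge-\frac{2K}{c}J(t)$ on $[0,1]$.
\end{lemma}

Lemma~\ref{lem:scalar} is proved in Section~\ref{sec:prelim}. Lemmas~\ref{lem:entropy} and~\ref{lem:gronwall} are proved in Section~\ref{sec:thin}.

\subsection{Proof of the general theorem}
By homogeneity, it suffices to consider functions $f$ normalized as above. Lemma~\ref{lem:entropy}, Lemma~\ref{lem:scalar}(2) and Lemma~\ref{lem:gronwall} give
\[
\Ent_\mu f\le\frac2c\int_0^1J(t)\,dt\le\frac2c\,\e^{2K/c}J(1).
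\]
At $t=1$ we have $\nu_1=f\mu$, $r_i=a_i$ and $s_i=a_if(S+i)/f(S)$. By Lemma~\ref{lem:scalar}(3),
\[
J(1)\le\sum_{S\in\Omega}\sum_{i\in V_S}\mu(S+i)\bigl(f(S+i)-f(S)\bigr)\log\frac{f(S+i)}{f(S)} .
\]
On the other hand, reversibility of the Glauber dynamics gives
\begin{equation}\label{eq:dirichlet}
\cE_\mu(f,\log f)=\frac1n\sum_{S\in\Omega}\sum_{i\in V_S}
\frac{\mu(S)\mu(S+i)}{\mu(S)+\mu(S+i)}\bigl(f(S+i)-f(S)\bigr)\log\frac{f(S+i)}{f(S)} .
\end{equation}
The weight in \eqref{eq:dirichlet} equals $\mu(S+i)/(1+a_i(S))$. The term $i=j$ of Condition~\ref{cond:general}(3) at $t=1$ shows that $a_j(S)\le K$. Hence $J(1)\le(1+K)\,n\,\cE_\mu(f,\log f)$, and Theorem~\ref{thm:general} follows. \qed

\subsection{Open problems}
Like \cite{CFYZ22}, we do not cover $\gamma>1$ on irregular graphs. In that setting Condition~\ref{cond:general}(2) can fail, for instance at the center of a large star. Also, the absolute constant that our crude estimates put in the exponent $O(1/\delta)$ is much larger than the one in \cite{CFYZ22}. We have not tried to reduce it.

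\section{Preliminaries}\label{sec:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
The function $\Phi$ is even. For $x\ge0$ its derivative is $\log(1+x)+\frac{x}{1+x}$, which is increasing and vanishes at $0$. So $\Phi$ is convex and $C^1$.

(1) We may assume $x,y\ge0$. By convexity and $\frac x{1+x}\le\log(1+x)$,
\[
\Phi'(x)\,y\le\Phi(y)+x\Phi'(x)-\Phi(x)=\Phi(y)+\frac{x^2}{1+x}\le\Phi(y)+\Phi(x).
\]

(2) Put $x=s/r-1>-1$, so that $\psi(s,r)/r=(1+x)\log(1+x)-x$. Since $\log(1+x)\le x$, this is at most $\Phi(x)$ when $x\ge0$, and at most $x^2\le2\Phi(x)$ when $-1<x<0$. Therefore
\[
\psi(s,r)\le2|s-r|\log\Bigl(1+\frac{|s-r|}{ca}\Bigr)\le\frac2c\,|s-r|\log\Bigl(1+\frac{|s-r|}{a}\Bigr),
\]
where the last step uses concavity of the logarithm.

(3) For $u\ge1$ this is an equality. For $u<1$ it follows from $2-u\le1/u$.
\end{proof}

\section{Entropy Bounds via Thinning}\label{sec:thin}

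Throughout this section, sums over $j$ run over $V_S$. For a function $F(t,S)$ that is $C^1$ in $t$, write
\[
D_jF(t,S)=F(t,S+j)-F(t,S),\qquad \cL F=\partial_tF+\sum_js_jD_jF .
\]

\subsection{Evolution of the rates (proof of Lemma~\ref{lem:entropy})}
Differentiating \eqref{eq:rates} gives $\partial_tZ_t(S)=-\sum_jZ_t(S+j)$, and likewise for $W_t$. Thus
\begin{equation}\label{eq:logZ}
\partial_t\log Z_t=-\sum_jr_j,\qquad \partial_t\log W_t=-\sum_js_j .
\end{equation}
For $i\in S$ we have $\nu_t(S\setminus\{i\})\,s_i(t,S\setminus\{i\})=t^{|S|-1}W_t(S)$. Hence
\[
\partial_t\nu_t(S)=\sum_{i\in S}\nu_t(S\setminus\{i\})\,s_i(t,S\setminus\{i\})-\nu_t(S)\sum_js_j(t,S),
\]
and summing against $F$ yields
\begin{equation}\label{eq:dynkin}
\frac{d}{dt}\E_t[F]=\E_t[\cL F].
\end{equation}

Take $F=\log(W_t/Z_t)$. Then $D_jF=\log(s_j/r_j)$, so by \eqref{eq:logZ},
\begin{equation}\label{eq:production}
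\frac d{dt}\E_t\bigl[\log(W_t/Z_t)\bigr]=\E_t\Bigl[\sum_j\psi(s_j,r_j)\Bigr].
\end{equation}
The expectation on the left is $0$ at $t=0$, because $W_0(\varnothing)=Z_0(\varnothing)=1$. At $t=1$ it is $\E_\nu[\log f]=\Ent_\mu f$. Integrating proves Lemma~\ref{lem:entropy}. \qed

\subsection{The Gr\"onwall estimate (proof of Lemma~\ref{lem:gronwall})}
\emph{A linear equation.} For $i,j\in V_S$ we have the symmetry
\begin{equation}\label{eq:sym}
r_jD_jr_i=r_iD_ir_j .
\end{equation}
Indeed, for $i\ne j$ both sides equal $Z_t(S+i+j)/Z_t(S)-r_ir_j$, where $Z_t=0$ outside $\Omega$. Since $V_{S+i}\subseteq V_S$, equations \eqref{eq:logZ} and \eqref{eq:sym} give, for $i\in V_S$,
\[
\partial_tr_i=r_i\,\partial_t\bigl(\log Z_t(S+i)-\log Z_t(S)\bigr)=-r_i\sum_jD_ir_j=-\sum_jr_jD_jr_i .
\]
The same calculation for $\nu$ says that $\cL s_i=0$. So the difference $w_i=s_i-r_i$ satisfies
\begin{equation}\label{eq:linear}
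\cL w_i=-\cL r_i=-\sum_jw_jD_jr_i .
\end{equation}

\emph{Convexity.} For $i\in V_S$ put $x_i=w_i/a_i$ and
\[
F_i=a_i\Phi(x_i)=|w_i|\log\bigl(1+|w_i|/a_i\bigr).
\]
For $i\notin V_S$ put $F_i=w_i=0$. In that case $i\notin V_{S+j}$ for all $j$, so $\cL F_i=0$. By definition, $J(t)=\E_t[\sum_iF_i]$.

Let $i,j\in V_S$. The expression $|w|\log(1+|w|/a)$ is non-increasing in $a$. Repulsion and then convexity of $\Phi$ therefore give
\[
F_i(t,S+j)\ \ge\ a_i(S)\,\Phi\Bigl(\frac{w_i(t,S+j)}{a_i(S)}\Bigr)\ \ge\ F_i(t,S)+\Phi'(x_i)\,D_jw_i .
\]
If $i\notin V_{S+j}$, the first inequality reads $0\ge0$. Since $a_i$ does not depend on $t$, we also have $\partial_tF_i=\Phi'(x_i)\,\partial_tw_i$. Combining these facts with \eqref{eq:linear} and Lemma~\ref{lem:scalar}(1),
\begin{equation}\label{eq:LF}
\cL F_i\ \ge\ \Phi'(x_i)\,\cL w_i\ =\ -\sum_ja_j\,(D_jr_i)\,\Phi'(x_i)\,x_j\ \ge\ -\sum_jM_{ij}\bigl(\Phi(x_i)+\Phi(x_j)\bigr),
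\end{equation}
where $M_{ij}=a_j|D_jr_i|$.

\emph{Row and column sums.} Condition~\ref{cond:general}(3) gives $\sum_iM_{ij}\le Ka_j$. Parts (2) and (3) of the condition, together with \eqref{eq:sym}, give
\[
\sum_jM_{ij}\le\frac1c\sum_jr_j|D_jr_i|=\frac{r_i}c\sum_j|D_ir_j|\le\frac Kc\,a_i .
\]
Summing \eqref{eq:LF} over $i\in V_S$ yields $\cL\sum_iF_i\ge-(K+K/c)\sum_iF_i$. Since $c\le1$, the lemma follows from \eqref{eq:dynkin}. \qed

\section{Applications to Anti-Ferromagnetic Two-Spin Systems}\label{sec:app}

Assume Condition~\ref{cond:unique}. Put $b=\beta\gamma\in[0,1)$ and $A=12\e^4$. For $y\ge0$ let
\[
g(y)=\frac{1+by}{1+y},\qquad h(y)=-\frac{y\,g'(y)}{g(y)}=\frac{(1-b)y}{(1+y)(1+by)} .
\]
The \emph{soft-core distribution} on a graph with fugacities $x_v>0$ is
\[
\pi(T)\propto b^{e(T)}\prod_{v\in T}x_v .
\]
Its support is downward closed. We write $\pi(v)$ for the probability that $v$ is present, and $\pi(w\mid v)$, $\pi(w\mid\bar v)$ for the probabilities of $w$ given that $v$ is present or absent. Let $R_v=\pi(v)/(1-\pi(v))$.

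\begin{lemma}[normal form]\label{lem:normal}
After possibly exchanging the two spins, $\mu$ is a soft-core distribution on $G$ with fugacities $z_v\le z$, where $z=\hat y\,g(\hat y)^{-d}$ for some $\hat y>0$ satisfying
\[
b\hat y^2\le1\qquad\text{and}\qquad d\,h(\hat y)\le1-\delta .
\]
Moreover, $z\le A$ and $\Delta(1-b)z\le A$.
\end{lemma}

\begin{lemma}[marginals and influences]\label{lem:influence}
Let $\theta\in(0,1]$. Let $\pi$ be a soft-core distribution on a graph of maximum degree at most $\Delta$, with fugacities $x_v\le\theta z$. Then every vertex $v$ satisfies
\[
\e^{-A}x_v\le R_v\le x_v\qquad\text{and}\qquad
\sum_{w\ne v}\bigl|\pi(w\mid v)-\pi(w\mid\bar v)\bigr|\le\frac{2A\theta}\delta .
\]
\end{lemma}

\begin{proof}[Proof of the MLS bound in Theorem~\ref{thm:spin}]
Exchanging the spins does not change $\rGD$, so we use the normal form and verify Condition~\ref{cond:general}. For $i\notin S$ we have $a_i(S)=z_i\,b^{|N(i)\cap S|}$, where $N(i)$ is the neighborhood of $i$. This gives repulsion.

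By continuity, it is enough to check the other two parts for $t<1$. Put $\theta=1-t$ and fix $S\in\Omega$. The distribution $\pi(T)\propto\mu(S\cup T)\,\theta^{|T|}$ on subsets of $V_S$ is soft-core on $G[V_S]$, with fugacities $\theta a_i(S)\le\theta z$. For distinct $i,j\in V_S$,
\[
\pi(i)=\theta\,r_i(t,S),\qquad \pi(i\mid j)=\theta\,r_i(t,S+j).
\]
Thus $\theta r_j=R_j/(1+R_j)$. Lemma~\ref{lem:influence} and $R_j\le z\le A$ give
\[
c\,a_j\le r_j\le a_j\qquad\text{with}\qquad c=\frac{\e^{-A}}{1+A}.
\]
Next, $\pi(i\mid j)-\pi(i)=(1-\pi(j))\bigl(\pi(i\mid j)-\pi(i\mid\bar j)\bigr)$, so Lemma~\ref{lem:influence} gives $\sum_{i\ne j}|D_jr_i|\le2A/\delta$. The remaining term is $|D_jr_j|=r_j\le A$. Hence Condition~\ref{cond:general} holds with $K=3A/\delta$. As $A$ and $c$ are absolute constants, Theorem~\ref{thm:general} gives $\rGD(\mu)\ge\e^{-O(1/\delta)}/n$.
\end{proof}

\subsection{Reduction to soft-core form (proof of Lemma~\ref{lem:normal})}
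Exchanging the spins replaces $(\beta,\gamma,\lambda,\hat x)$ by $(\gamma,\beta,1/\lambda,1/\hat x)$. This preserves $b$ and the left side of the inequality in Condition~\ref{cond:unique}. We exchange exactly when $\beta\hat x^2>\gamma$. In that case the new $\gamma$ is the old $\beta$, which lies in $(0,1)$. So we may assume that $\beta\hat x^2\le\gamma$, that $\gamma>0$, and that $\gamma\le1$ or $G$ is regular. We no longer need $\beta\le\gamma$.

Since $e(V\setminus S)=|E|-\sum_{v\in S}\deg v+e(S)$, the distribution $\mu$ is soft-core with
\[
z_v=\lambda\gamma^{-\deg v}\le z:=\lambda\gamma^{-\Delta}.
\]
Put $\hat y=\hat x/\gamma$. The fixed-point equation becomes $\hat y=z\,g(\hat y)^d$, the uniqueness inequality becomes $d\,h(\hat y)\le1-\delta$, and $\beta\hat x^2\le\gamma$ becomes $b\hat y^2\le1$.

It remains to bound $z$. Suppose $\hat y>1$. As $h(\hat y)$ is decreasing in $b$ and $b\le\hat y^{-2}$,
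\[
\frac{\hat y-1}{\hat y+1}\le h(\hat y)\le\frac1d\le\frac12 .
\]
So $\hat y\le3$ in all cases. Also $b\hat y\le\sqrt b\le1$. Therefore
\[
\frac1{g(\hat y)}=1+(1+\hat y)h(\hat y)\le1+\frac4d,\qquad
(1-b)\hat y=(1+\hat y)(1+b\hat y)h(\hat y)\le\frac8d .
\]
It follows that $z\le\e^4\hat y\le A$ and $\Delta(1-b)z\le8\e^4\Delta/d\le A$. \qed

\subsection{Verifying contraction}
The next lemma is the contraction estimate of \cite{LLY13}, in the form used in \cite{CLV20}.

\begin{lemma}\label{lem:contraction}
Let $0<x\le z$, $k\le d$ and $y_1,\dots,y_k\ge0$, and put $y_0=x\prod_{i=1}^kg(y_i)$. Then
\[
\sum_{i=1}^k\sqrt{h(y_0)h(y_i)}\le\sqrt{1-\delta}\le1-\frac\delta2 .
\]
\end{lemma}

\begin{proof}
Since $g(0)=1$ and $h(0)=0$, we may append zeros and assume $k=d$. Let $F(y)=x\,g(y)^d$. Choose $\bar y\ge0$ so that $g(\bar y)$ is the geometric mean of the $g(y_i)$; then $y_0=F(\bar y)$. The identity $(1-b)h=1+b-g-b/g$ and the AM--GM inequality give $\sum_ih(y_i)\le d\,h(\bar y)$. By Cauchy--Schwarz, it now suffices to prove
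\[
Q(y):=d^2\,h(y)\,h(F(y))\le1-\delta\qquad\text{for all }y\ge0 .
\]

The logarithmic derivative
\[
\ell(y):=\frac{y\,h'(y)}{h(y)}=1-\frac y{1+y}-\frac{by}{1+by}=\frac{1-by^2}{(1+y)(1+by)}
\]
is strictly decreasing, and it is positive on $(0,\hat y)$. The fixed point $y_*$ of the decreasing map $F$ satisfies $y_*\le\hat y$, because $x\le z$ and $y/g(y)^d$ is increasing. Consequently
\begin{equation}\label{eq:below}
\ell>0\ \text{ on }(0,y_*),\qquad d\,h\le d\,h(\hat y)\le1-\delta\ \text{ on }(0,y_*].
\end{equation}

We have $Q(0)=0$. Also $Q(y)\to0$ as $y\to\infty$, since $h\le1$, and $h(y)\to0$ if $b>0$, while $F(y)\to0$ if $b=0$. So $Q$ attains its maximum at some $y>0$. With $y'=F(y)$, stationarity reads
\[
\ell(y)=d\,h(y)\,\ell(y').
\]
If $y<y_*$, then $y'>y$, and \eqref{eq:below} gives $d\,h(y)\ell(y')<d\,h(y)\ell(y)<\ell(y)$, a contradiction. Hence $y'\le y_*\le y$.

If $y>y_*$, then $\ell(y')>0$ and $\ell(y')>\ell(y)$, so stationarity gives $d\,h(y)<1$. If $y=y_*$, the same bound follows from \eqref{eq:below}. In both cases $Q(y)\le d\,h(y')\le1-\delta$.
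\end{proof}

\subsection{Verifying the marginal and influence bounds (proof of Lemma~\ref{lem:influence})}
Let $u_1,\dots,u_k$ be the neighbors of $v$. For $1\le i\le k+1$, obtain $\pi_i$ from $\pi$ by deleting $v$ and multiplying the fugacities of $u_1,\dots,u_{i-1}$ by $b$. If $b=0$, delete these vertices instead. Each $\pi_i$ satisfies the hypotheses of the lemma. For $i\le k$, the vertex $u_i$ has degree at most $d$ in $\pi_i$; let $y_i$ be its marginal ratio there.

Passing from $\pi_i$ to $\pi_{i+1}$ multiplies the partition function by $g(y_i)$. The ratio $R_v$ is $x_v$ times the quotient of the partition functions of $\pi_{k+1}$ and $\pi_1$. Hence
\begin{equation}\label{eq:weitz}
R_v=x_v\prod_{i=1}^kg(y_i).
\end{equation}
In particular $R_v\le x_v$, and for the same reason $y_i\le\theta z$. Then $1/g(y_i)\le1+(1-b)z\le\e^{A/\Delta}$, which gives $R_v\ge\e^{-A}x_v$.

Differentiating the two partition functions in the definition of $R_v$ shows that
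\[
\frac{\partial\log R_v}{\partial\log x_w}=\pi(w\mid v)-\pi(w\mid\bar v),
\]
which is $1$ for $w=v$. Let $I(\pi,v)$ be the sum over all $w$ of the absolute values of these derivatives. The chain rule applied to \eqref{eq:weitz} gives
\begin{equation}\label{eq:Irec}
I(\pi,v)\le1+\sum_{i=1}^kh(y_i)\,I(\pi_i,u_i).
\end{equation}

Put $m=(1-b)\theta z$, so that $h\le m$ on $[0,\theta z]$. We claim that
\begin{equation}\label{eq:induct}
\sqrt{h(R_v)}\,I(\pi,v)\le\frac{2\sqrt m}\delta\qquad\text{whenever }\deg v\le d .
\end{equation}
We use induction on the number of vertices. Multiply \eqref{eq:Irec} by $\sqrt{h(R_v)}$, apply the induction hypothesis to each pair $(\pi_i,u_i)$, and then use Lemma~\ref{lem:contraction}:
\[
\sqrt{h(R_v)}\,I(\pi,v)\le\sqrt m+\frac{2\sqrt m}\delta\sum_{i=1}^k\sqrt{h(R_v)h(y_i)}
\le\sqrt m+\frac{2\sqrt m}\delta\Bigl(1-\frac\delta2\Bigr)=\frac{2\sqrt m}\delta .
\]
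This includes the base case, in which $k=0$.

Finally, let $v$ be arbitrary. By \eqref{eq:induct}, each summand in \eqref{eq:Irec} is at most $2m/\delta$. Therefore $I(\pi,v)-1\le2\Delta m/\delta\le2A\theta/\delta$. \qed

\appendix

\section{From the MLS Constant to the Mixing Time}\label{app:mix}

The MLS constant controls entropy decay in continuous time, which is in general not equivalent to entropy contraction in discrete time \cite{CCGP24}. We therefore spell out the passage to the discrete chain.

Let $\rho=1/(C_0n)\le1$, with $C_0=\exp(O(1/\delta))$, be the lower bound on $\rGD(\mu)$ proved above. We use two standard consequences \cite{BT06}: for every density $p$ and $t\ge0$,
\[
\Ent_\mu\bigl(\e^{t(P-I)}p\bigr)\le\e^{-\rho t}\Ent_\mu p,
\]
and the spectral gap of $P$ is at least $\rho/2$. As an average of orthogonal projections, $P$ is positive semidefinite. So $P^k$ contracts mean-zero functions in $L^2(\mu)$ by a factor $\e^{-\rho k/2}$. All norms below are with respect to $\mu$.

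Let $L=\log(1/\min_{S\in\Omega}\mu(S))\ge\log2$. Let $p$ be the density of a point mass, let $k\ge1$, and put $q=\e^{k(P-I)}p$. Pinsker's inequality gives $\|q-1\|_1\le\sqrt{2L}\,\e^{-\rho k/2}$. Keeping one term of the exponential series,
\[
q\ge\frac{\e^{-k}k^k}{k!}\,P^kp\ge\frac{P^kp}{M},\qquad\text{where }M=\e\sqrt k .
\]
Hence $P^kp=p'+p''$ with $0\le p'\le M$ and $0\le p''\le M(q-1)_+$. It follows that
\[
\|P^{2k}p-1\|_1\le\|P^k(p'-\E_\mu p')\|_2+2\|p''\|_1\le M\bigl(1+\sqrt{2L}\bigr)\e^{-\rho k/2}.
\]
Since $\rho k\le\e^{\rho k/2}$, the total variation distance after $2k$ steps is at most $4\sqrt{L/\rho}\,\e^{-\rho k/4}$. Thus
\begin{equation}\label{eq:tmix}
T_{\mathrm{mix}}(\varepsilon)\le2+\frac4\rho\log\frac{16L}{\rho\,\varepsilon^2}.
\end{equation}

Return to the original parameters, and put $\Lambda=\lambda+\lambda^{-1}\ge2$. Every nonzero edge activity lies in $[1/\alpha,\alpha]$, and $\alpha>3$. So $\e^L\le2^n\alpha^{2|E|}\Lambda^n\le(\alpha\Lambda)^{n^2}$, which gives $L\le3n^2\log\alpha\,\log\Lambda$. Let $B$ be the expression in parentheses in Theorem~\ref{thm:spin}. Since $n\ge4$, we have $B\ge\log n\ge1$. Now \eqref{eq:tmix} yields
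\[
T_{\mathrm{mix}}(\varepsilon)\le2+4C_0n\bigl(B+\log(96C_0n)\bigr)\le\exp(O(1/\delta))\,nB .
\]
This completes the proof of Theorem~\ref{thm:spin}.

\section{The Boosting Theorem}\label{app:boost}

Nothing above depends on this appendix, and its ideas are not new. It combines the localization argument of \cite{CE22} with the concavity and monotonicity argument of \cite[Section~5]{CFYZ22}. Identity \eqref{eq:production} lets us dispense with the lifting and with block factorization.

For positive fields $\boldsymbol\lambda$, let $(\boldsymbol\lambda*\mu)(S)\propto\mu(S)\prod_{i\in S}\lambda_i$; a scalar stands for a constant vector. A \emph{pinning} conditions on the presence or absence of some elements. Let $\rGD_{\min}(\mu)$ be the least MLS constant among the pinnings of $\mu$, with the dynamics still choosing among all $n$ sites. A distribution is
\begin{itemize}
\item \emph{$\eta$-spectrally independent} if, in every pinning $\pi$, the matrix with zero diagonal and entries $|\pi(j\mid i)-\pi(j\mid\bar i)|$, indexed by the non-deterministic elements, has spectral radius at most $\eta$;
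\item \emph{$\zeta$-marginally stable} if the marginal ratios satisfy $R_i^\sigma\le\zeta$ and $R_i^\sigma\le\zeta R_i^\tau$ for every $i$, every pinning $\sigma$ of other elements, and every restriction $\tau$ of $\sigma$.
\end{itemize}

\begin{theorem}\label{thm:boost}
Let $\eta,\zeta>1$ and $\epsilon>0$. Suppose that $\boldsymbol\lambda*\mu$ is $\eta$-spectrally independent for all $\boldsymbol\lambda\in(0,1+\epsilon]^V$, and $\zeta$-marginally stable for all $\boldsymbol\lambda\in(0,1]^V$. Then for every $\theta\in(0,1)$,
\[
\rGD(\mu)\ge\theta^{\kappa}\,\rGD_{\min}(\theta*\mu),\qquad
\kappa=1+\max\Bigl\{\eta,\frac{\log(2\zeta)}{\log(1+\epsilon)}\Bigr\}.
\]
\end{theorem}

The factor $\theta^\kappa$ is at least the factor $(\theta/\e)^{30\eta+\log(4\zeta)/\log(1+\epsilon)}$ obtained in \cite{CFYZ22}.

\begin{proof}
The bound $R_i^\sigma\le\zeta$ makes the support downward closed, so the notation of Section~\ref{sec:outline} and identity \eqref{eq:production} apply. Fix $t<1$ and $S\in\Omega$. Let $\mu^{t,S}$ and $\nu^{t,S}$ be $(1-t)*\mu$ and $(1-t)*\nu$ conditioned to contain $S$. Their marginals at $i\in V_S$ are $p_i=(1-t)r_i$ and $q_i=(1-t)s_i$. We first show that
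\begin{equation}\label{eq:stability}
\sum_{i\in V_S}\psi(q_i,p_i)\le\kappa\,\KL{\nu^{t,S}}{\mu^{t,S}} .
\end{equation}

For $y\in(0,\infty)^{V_S}$ define
\[
\Gamma(y)=\kappa\log\E_{X\sim\mu^{t,S}}\Bigl[\prod_{i\in X\setminus S}y_i^{1/\kappa}\Bigr]-\sum_{i\in V_S}p_i(y_i-1).
\]
Let $m$ and $\Sigma$ be the mean vector and covariance matrix, on $V_S$, of $\mu^{t,S}$ tilted by the fields $y_i^{1/\kappa}$. Then
\[
\partial_i\Gamma=\frac{m_i}{y_i}-p_i,\qquad
\bigl(y_iy_j\,\partial_i\partial_j\Gamma\bigr)_{i,j}=\frac1\kappa\,\Sigma-\operatorname{diag}(m).
\]
On the box $\{y: y_i\le(1+\epsilon)^\kappa\text{ for all }i\}$, spectral independence gives $\Sigma\preceq(1+\eta)\operatorname{diag}(m)$, so $\Gamma$ is concave there. Both $\Gamma$ and $\nabla\Gamma$ vanish at the all-ones vector. Hence $\Gamma\le0$ on the box.

By marginal stability, the ratio of $i$ under $\mu^{t,S}$ given all other elements is at most $\zeta\min\{1,p_i/(1-p_i)\}\le2\zeta p_i$. So $m_i\le2\zeta p_i\,y_i^{1/\kappa}$ for every $y$. Since $(1+\epsilon)^{\kappa-1}\ge2\zeta$, we get $\partial_i\Gamma\le0$ whenever $y_i\ge(1+\epsilon)^\kappa$. Thus $\Gamma\le0$ everywhere.

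Take $y_i=q_i/p_i$. The variational formula for relative entropy, with the test function $\kappa^{-1}\sum_{i\in X\setminus S}\log y_i$, gives
\[
\kappa\,\KL{\nu^{t,S}}{\mu^{t,S}}\ge\sum_iq_i\log y_i-\Gamma(y)-\sum_ip_i(y_i-1)\ge\sum_i\psi(q_i,p_i).
\]
This proves \eqref{eq:stability}.

Let $\mu_t(S)=t^{|S|}Z_t(S)$. Then $\mu=\sum_S\mu_t(S)\mu^{t,S}$, and similarly for $\nu$. Since $\nu^{t,S}/\mu^{t,S}=f\,Z_t(S)/W_t(S)$,
\[
H(t):=\E_t\bigl[\KL{\nu^{t,S}}{\mu^{t,S}}\bigr]=\sum_S\mu_t(S)\Ent_{\mu^{t,S}}f=\Ent_\mu f-\E_t\bigl[\log(W_t/Z_t)\bigr].
\]
The function $\psi$ is homogeneous of degree one, so \eqref{eq:production} and \eqref{eq:stability} give $H'(t)\ge-\kappa H(t)/(1-t)$. Therefore $H(1-\theta)\ge\theta^\kappa\Ent_\mu f$.

At $t=1-\theta$, every $\mu^{t,S}$ is a pinning of $\theta*\mu$. The form \eqref{eq:dirichlet} is concave in the measure, because $(u,v)\mapsto uv/(u+v)$ is concave. Hence
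\[
\rGD_{\min}(\theta*\mu)\,H(t)\le\sum_S\mu_t(S)\,\cE_{\mu^{t,S}}(f,\log f)\le\cE_\mu(f,\log f),
\]
and the theorem follows.
\end{proof}

\end{document}
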